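\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bres}{B^{\mathrm{res}}}

\title{A short proof of the waiting time bounds for redundancy systems
with heavy-tailed job sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Raaijmakers, Borst and Boxma on the
waiting time tail in cancel-on-start redundancy-$d$ scheduling with $N$
first-come first-served servers, renewal arrivals and heavy-tailed job sizes.
For $d=N$ these are the bounds of Foss and Korshunov for the $GI/G/N$ queue.
The proof consists of a count of large jobs and two one-step inequalities for
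exponential potential functions. Its only substantial outside ingredient is the
classical theorem on the maximum of a random walk, and it retains the original
constants and distributional assumptions. One of the four bounds is false as
originally stated in the boundary case $2\le d=N-k\le N-1$, where $k$ is the
integer part of the load. We give a counterexample for every such $N$ and $d$,
and prove that bound in all other cases. The tail index of the response time is
not affected.
\end{abstract}

\section{Introduction}

Computing clusters often reduce delays by sending copies of a job to several
servers and discarding the copies that turn out to be superfluous~\cite{DB}. The
aim is mainly to make very long delays rare, which matters most when job sizes
are highly variable. This paper concerns the theorem that quantifies the effect
in one of the basic models.

\subsubsection*{Redundancy scheduling}

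Under cancel-on-start (c.o.s.)\ redundancy-$d$ scheduling, a job queues at $d$
randomly sampled servers out of $N$. It withdraws from the other queues when one
of these servers starts working on it. With first-come first-served (FCFS)
queues, the job therefore ends up at the sampled server that has the least
work~\cite{ABV}. The case $d=1$ is random routing, and the case $d=N$ is the
$GI/G/N$ queue.

\subsubsection*{Heavy-tailed job sizes}

Let $A$ be an interarrival time and $B$ a job size. Write $\rho=\EE[B]/\EE[A]$
for the load, $k=\lfloor\rho\rfloor$, and
\[
 G(x)=\PP(\Bres>x)=\frac{1}{\EE[B]}\int_x^\infty \PP(B>u)\,\mathrm{d}u
\]
for the tail of the residual job size. For one server and subexponential $\Bres$,
the stationary waiting time $W$ satisfies~\cite{V}
\[
 \PP(W>x)\sim\frac{\rho}{1-\rho}\,G(x)\qquad\text{as }x\to\infty .
\]

With several servers, a long wait may require several large jobs. This was
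established for the moments of $W$ in~\cite{SS,SV}. Foss and Korshunov treated the
tail, first for two servers~\cite{FK06} and then in general~\cite{FK12}. For the
$GI/G/N$ queue with non-integer load and subexponential $\Bres$ they proved that,
for every $\delta>0$,
\[
 \frac{\rho^{N-k}+o(1)}{(N-k)!}\,G\Big(\frac{\rho+\delta}{\rho-k}x\Big)^{N-k}
 \le \PP(W>x)\le
 \binom Nk\Big(\frac{(k+1)\rho}{k+1-\rho}+o(1)\Big)^{N-k}G\big((1-\delta)x\big)^{N-k}.
\]
The exponent reflects that $k+1$ servers can carry the load while $k$ servers
cannot. Raaijmakers, Borst and Boxma~\cite[Theorem~1]{RBB} extended these bounds
to general $d$, where the exponent becomes $\min\{d,N-k\}$. (All our references
to~\cite{RBB} are to the arXiv version of May 2021.) Their proof adapts the
argument of~\cite{FK12} and refers to it for several steps. We know of no other
proof. Later work on multi-server queues with heavy tails deals with integer
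load~\cite{BM} or with other scheduling policies~\cite{LHS}.

In this paper we prove the bounds of~\cite[Theorem~1]{RBB} directly. The routing
rule enters mainly through one observation: within any set of servers that its
sample meets, a job does at least as well as a uniformly random choice. For the
upper bounds we condition on all large job sizes. What remains is light-tailed,
so that a one-step estimate and Markov's inequality suffice.
Table~\ref{tab} shows which parts of the earlier argument this replaces.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the earlier proofs and of the present one.}
\label{tab}
\medskip
\begin{tabular}{p{0.25\textwidth}|p{0.36\textwidth}|p{0.29\textwidth}}
Task & In \cite{FK12,RBB} & Here\\ \hline\hline
Renewal arrivals & Comparison with a system with deterministic arrivals
 & No comparison needed\\ \hline
$k$ servers are overloaded & Monotonicity and a strong law for an unstable
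 multi-server queue & One-step inequality (Lemma~\ref{lem:over})\\ \hline
$k+1$ servers drain & Multi-step drift estimate, followed by a sample-path
 majorant with a light-tailed remainder
 & One-step inequality (Lemma~\ref{lem:drift})\\ \hline
Heavy-tailed input & Independent job sizes for each server, and the
 single-server asymptotics & The same, for the large jobs only
\end{tabular}
\end{table}

The original statement needs one correction. Its part iii) fails in general when
$2\le d=N-k\le N-1$, as we show in Proposition~\ref{prop}. In that case it holds
after division by $\binom Nd$. Everything else in the theorem is proved here with
the original constants. The results of~\cite{RBB} on cancel-on-completion and on
other service disciplines are separate from this theorem and are not discussed.

Several ideas are borrowed. The device of giving each server its own independent
job sizes is due to Foss and Korshunov~\cite{FK06,FK12}. Our count of large jobs
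follows~\cite[Lemma~3.1]{FK12}, and the two scenarios behind the lower bounds are
those of~\cite{FK12,RBB}. Truncation and exponential drift estimates~\cite{H} are
standard tools, and sums of exponentials are familiar potentials in randomized load
balancing~\cite{PTW}. Comparison with a routing rule that ignores the workloads
goes back at least to Wolff~\cite{W}. The balance identity in our counterexample is
in the spirit of the delay recursion of Scheller-Wolf and Sigman~\cite{SS}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:fcfs} states the
theorem, proves the lower bounds and gives the counterexample, and
Section~\ref{sec:concl} concludes. Appendix~\ref{app:prelim} lists the facts on
heavy tails that we use. Appendix~\ref{app:upper} proves the upper bounds.

\section{Model description and preliminaries}
\label{sec:model}

There are $N$ servers of unit speed, and $1\le d\le N$. Job $n$ has size $B_n$, and
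the next job arrives $A_n$ time units later. Job $n$ also carries a uniformly
random ordering $\pi_n$ of the servers, whose first $d$ entries form its sample
$S_n$. The three sequences are i.i.d.\ and mutually independent. The means
$a=\EE[A]$ and $b=\EE[B]$ are positive and finite, and $\rho=b/a<N$.

Let $V_n=(V_{n,1},\dots,V_{n,N})$ be the workloads found by job $n$. The job joins
a server $i_n\in S_n$ of least workload, with ties broken by $\pi_n$. Its waiting
time is $W_n=V_{n,i_n}$, and
\[
 V_{n+1}=\big(V_n+B_ne_{i_n}-A_n\mathbf 1\big)^+ ,
\]
where $e_i$ is the $i$th unit vector and $\mathbf 1=(1,\dots,1)$. As in~\cite{RBB},
the system is assumed to be in steady state; see~\cite{FC} for stability. Our
proofs apply to any stationary distribution of $(V_n)$. We index the jobs by all
integers, and write $V$ and $W$ for generic copies of $V_n$ and $W_n$. The response
time is $R=W+B$, with $B$ independent of $W$.

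For a fixed nonempty set $I$ of servers, let $j_n=j_n(I)$ be the first entry of
$\pi_n$ that lies in $I$. Then $j_n$ is uniform on $I$ and independent of the past.
If the sample meets $I$, it contains $j_n$. Hence
\begin{equation}\label{eq:obs}
 S_n\cap I\neq\emptyset\quad\Longrightarrow\quad V_{n,i_n}\le V_{n,j_n}.
\end{equation}

\section{FCFS discipline}
\label{sec:fcfs}

\subsection{Cancel-on-start}

The parts of the theorem are numbered as in~\cite[Theorem~1]{RBB}. The classes of
distributions are defined in Appendix~\ref{app:prelim}.

\begin{theorem}\label{thm}
Let $k=\lfloor\rho\rfloor$ and $0<\delta<1$. The following bounds hold as
$x\to\infty$.

\smallskip\noindent
i) If $\Bres$ is long-tailed, then
\[
 \PP(W>x)\ge\frac{1}{\binom Nd}\,\frac{\rho^d+o(1)}{d!}\,G(x)^d .
\]
ii) If $\Bres$ is subexponential and $\rho\le N-d$, then
\[
 \PP(W>x)\le\binom Nd\Big(\frac{(k+1)\rho}{k+1-\rho}+o(1)\Big)^{d}\,
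 G\Big(\frac{(1-\delta)x}{k+1}\Big)^{d}.
\]
iii) If $\Bres$ is long-tailed and $\rho>k$, then, except when
$2\le d=N-k\le N-1$,
\begin{equation}\label{eq:iii}
 \PP(W>x)\ge\frac{\rho^{N-k}+o(1)}{(N-k)!}\,
 G\Big(\frac{\rho+\delta}{\rho-k}\,x\Big)^{N-k}.
\end{equation}
iv) If $\Bres$ is subexponential and $\rho>N-d$, then
\[
 \PP(W>x)\le\binom Nk\Big(\frac{(k+1)\rho}{k+1-\rho}+o(1)\Big)^{N-k}\,
 G\Big(\frac{(k+1-N+d)(1-\delta)x}{k+1}\Big)^{N-k}.
\]
\end{theorem}

Larger values of $\delta$ only weaken the bounds, and for $\rho=k$ the
bound~\eqref{eq:iii} has no content. Parts i) and ii) are slightly stronger than
in~\cite{RBB}, where i) has $G((1+\delta)x)$ and ii) requires $\rho<N-d$. In the
case excluded from iii), part i) gives~\eqref{eq:iii} with the right-hand side
divided by $\binom Nd$.

The lower bounds follow from two lemmas. The first shows that up to $d$ large jobs
produce as many large workloads. Let $L_s(x)$ be the probability that at least $s$
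coordinates of $V$ exceed $x$.

\begin{lemma}\label{lem:count}
If $\Bres$ is long-tailed and $1\le s\le d$, then
$L_s(x)\ge(\rho^s+o(1))\,G(x)^s/s!$.
\end{lemma}

\begin{proof}
Fix $a'>a$ and $C>0$. Let $\mathcal A$ be the event that
$A_{-t}+\dots+A_{-1}\le C+a't$ for all $t\ge1$. Call job $-t$ \emph{large} if
$B_{-t}>x+C+a't$.

On $\mathcal A$, the work of a large job alone keeps its server above level $x$
until job $0$ arrives. Suppose that there are $s$ large jobs. If they joined
distinct servers, then $s$ coordinates of $V_0$ exceed $x$. Otherwise one of them
joined the server of an earlier one. Each of the $d$ servers that it sampled then
had at least as much work as that server, so $d\ge s$ coordinates of $V_0$ exceed
$x$.

The jobs are large independently of each other and of $\mathcal A$, with
nonincreasing probabilities $w_t=\PP(B>x+C+a't)$. Since $\Bres$ is long-tailed,
comparison with an integral gives $\lambda:=\sum_{t\ge1}w_t\sim(b/a')G(x)$.
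Also $w_1\le b\,(G(x-1)-G(x))=o(\lambda)$. For large $x$, the probability of
exactly $s$ large jobs is thus at least
\[
 (1-\lambda)\sum_{t_1<\dots<t_s}w_{t_1}\cdots w_{t_s}
 \ \ge\ (1-\lambda)\frac{(\lambda-sw_1)^s}{s!}\ \sim\ \frac{\lambda^s}{s!}.
\]
Therefore $\liminf L_s(x)/G(x)^s\ge\PP(\mathcal A)(b/a')^s/s!$. By the strong law
of large numbers, $\PP(\mathcal A)\to1$ as $C\to\infty$. Now let $a'\downarrow a$.
\end{proof}

The second lemma shows that if $d>N-k$, then $N-k$ large workloads lead to a long
wait.

\begin{lemma}\label{lem:over}
If $\rho>k$, $d>N-k$ and $\kappa>\rho/(\rho-k)$, then
$\PP(W>x)\ge(1-o(1))\,L_{N-k}(\kappa x)$.
\end{lemma}

\begin{proof}
Note that $k\ge1$. Take $u$ with $\rho/(\rho-k)<u<\kappa$, and then $\tau$ with
$ku/b<\tau<(u-1)/a$. Take $\theta>0$ so small that $\beta:=1-\EE[e^{-\theta B}]$
satisfies $\beta\tau/k>\theta u$. This is possible because $\beta/\theta\to b$ as
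$\theta\downarrow0$.

Condition on an initial state $V_0$ in which all servers outside some set $I$ of
size $k$ have workload above $\kappa x$. Put
\[
 T_n=A_0+\dots+A_{n-1},\qquad F_{n,i}=T_n+V_{n,i},\qquad
 Z_n=\sum_{i=1}^Ne^{-\theta F_{n,i}} .
\]
Then $F_{n+1}\ge F_n+B_ne_{i_n}$, and in particular $F_{n,i}>\kappa x$ for
$i\notin I$. Every sample meets $I$ because $d>N-k$. So~\eqref{eq:obs} gives
$Z_{n+1}\le Z_n-(1-e^{-\theta B_n})e^{-\theta F_{n,j_n}}$, and
\[
 \EE[Z_{n+1}]\le\EE[Z_n]-\frac\beta k\sum_{i\in I}\EE[e^{-\theta F_{n,i}}]
 \le\Big(1-\frac\beta k\Big)\EE[Z_n]+\frac\beta k\,Ne^{-\theta\kappa x}.
\]
As $Z_0\le N$, it follows that $\EE[Z_n]\le Ne^{-\beta n/k}+Ne^{-\theta\kappa x}$.
For $n=\lceil\tau x\rceil$, Markov's inequality yields
\[
 \PP\big(\min_iF_{n,i}\le ux\big)
 \le Ne^{-(\beta\tau/k-\theta u)x}+Ne^{-\theta(\kappa-u)x}\to0 .
\]
Moreover $\PP(T_n>(u-1)x)\to0$ by the law of large numbers. Hence
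$W_n\ge\min_iF_{n,i}-T_n>x$ with probability $1-o(1)$, uniformly over these
initial states. Integrate over the stationary distribution of $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
A job samples any given $d$ servers with probability $1/\binom Nd$. So
$\PP(W>x)\ge L_d(x)/\binom Nd$, and i) follows from Lemma~\ref{lem:count}.

For iii), there are four cases.
\begin{itemize}
\item If $d>N-k$, combine Lemma~\ref{lem:over} for $\kappa=(\rho+\delta)/(\rho-k)$
with Lemma~\ref{lem:count} for $s=N-k$.
\item If $d<N-k$, the right-hand side of~\eqref{eq:iii} is $o(G(x)^d)$, so i)
suffices.
\item If $d=N-k=N$, then $\binom Nd=1$, and again i) suffices.
\item If $d=N-k=1$, each workload follows Lindley's recursion with increments
$\xi=\chi B-A$, where $\chi$ is an independent Bernoulli$(1/N)$ variable. So $W$ is
distributed as the maximum of the corresponding random walk. Here
$\EE[\xi]=b/N-a$ and
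$\int_x^\infty\PP(\xi>u)\,\mathrm du=(b/N)\EE[G(x+A)]\sim(b/N)G(x)$.
Lemma~\ref{lem:ver} gives $\liminf\PP(W>x)/G(x)\ge\rho/(N-\rho)\ge\rho$.
\end{itemize}
Parts ii) and iv) are proved together in Appendix~\ref{app:upper}.
\end{proof}

The main consequences drawn in~\cite{RBB} do not depend on the excluded case. We
write $f\asymp g$ if $f/g$ stays bounded away from $0$ and $\infty$ as
$x\to\infty$.

\begin{corollary}
Suppose that $\rho$ is not an integer, and let $m=\min\{d,N-k\}$. If $\Bres$ is
long-tailed and dominated varying, then $\PP(W>x)\asymp G(x)^m$. If $B$ is regularly
varying with index $-\nu<-1$, then $\PP(R>x)\asymp G(x)^m+\PP(B>x)$. In that case
the response time has tail index $-\min\{m(\nu-1),\nu\}$.
\end{corollary}

\begin{proof}
Dominated variation gives $G(cx)\asymp G(x)$ for every $c>0$. The upper bound on
$\PP(W>x)$ is then ii) or iv). The lower bound is i) if $d\le N-k$, and iii)
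otherwise. For the second claim, $G$ is regularly varying with index $1-\nu$, and
\[
 \max\{\PP(W>x),\PP(B>x)\}\le\PP(R>x)\le\PP(W>x/2)+\PP(B>x/2).\qedhere
\]
\end{proof}

\subsection{The boundary case}

This subsection shows that the exception in iii) is necessary. It is not used in
the proof of Theorem~\ref{thm}. The intuition is as follows. When $d=N-k$ and $d$
servers are blocked, a fraction $p=1/\binom Nd$ of the jobs samples only blocked
servers. The other $k$ servers receive the load $\rho(1-p)$, which may be less
than $k$.

\begin{proposition}\label{prop}
Let $2\le d\le N-1$, $k=N-d$, $p=1/\binom Nd$ and $k<\rho<k/(1-p)$. Suppose that
the arrivals are Poisson and that $G$ is slowly varying. Then
$\lfloor\rho\rfloor=k$ and
\[
 \limsup_{x\to\infty}\frac{\PP(W>x)}{G(x)^d}
 \le\frac{1}{\binom Nd-\rho}\cdot\frac{\rho^d}{d!}<\frac{\rho^d}{d!}.
\]
In particular, \eqref{eq:iii} fails for every $\delta>0$.
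\end{proposition}

An example is $N=3$, $d=2$, $\rho=6/5$ and
$\PP(B>x)=e/((e+x)\log^2(e+x))$, for which $G(x)=1/\log(e+x)$.

\begin{proof}
Since $\binom Nd\ge N\ge k+2$, we have $\rho<k+1$ and $\binom Nd-\rho>1$. Slow
variation means that $G(cx)\sim G(x)$ for all $c>0$. This gives the last claim from
the displayed one. Together with Theorem~\ref{thm}~iv), it also gives
$\PP(W>x)=O(G(x)^d)$.

Let $D_1\le\dots\le D_N$ be the ordered coordinates of $V$, and put
$D_{N+1}=\infty$, $q_r(x)=\PP(D_r>x)$ and $Q_j=q_1+\dots+q_j$. We have
$W=D_\sigma$, where the smallest sampled rank $\sigma$ is independent of the
$D_r$. The probabilities $p_r=\PP(\sigma=r)=\binom{N-r}{d-1}/\binom Nd$ are
nonincreasing, equal $p$ at $r=k+1$, and vanish for $r>k+1$.

\emph{A balance identity.} For $1\le j\le N$ and $x>0$, consider
$\Phi=\sum_{r\le j}(D_r-x)^+$. An arriving job raises $\Phi$ by
$\int_0^B1\{x<W+u<D_{j+1}\}\,\mathrm du$. Let $D_r'$ be the ordered workloads just
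after this arrival. Until the next arrival, $\Phi$ falls by
$\sum_{r\le j}\int_0^A1\{D_r'-u>x\}\,\mathrm du$. Since $A$ is exponential, the
latter has mean $a\sum_{r\le j}\PP(D_r'-A>x)=aQ_j(x)$. The rise and the fall are
integrable, so stationarity forces their means to agree. (Apply stationarity to
$\min\{\Phi,h\}$ and let $h\to\infty$.) With $\Bres$ independent of $(V,W)$, we
obtain
\begin{align}
 Q_j(x)&=\rho\,\PP(x<W+\Bres<D_{j+1})\notag\\
 &\le\rho\sum_{r\le j}p_rq_r(x/2)+\rho\int_{x/2}^\infty q_{j+1}(u)\,(-\mathrm dG(u)).
 \label{eq:bal}
\end{align}
The inequality separates $W>x/2$ from $W\le x/2$, and uses that $W<D_{j+1}$
implies $\sigma\le j$.

\emph{The ranks above $k$.} The first term in~\eqref{eq:bal} is at most
$\rho\,\PP(W>x/2)=O(G(x)^d)$. Starting from $q_{N+1}=1$, induction on $s$
therefore gives
\[
 q_{N+1-s}(x)\le(1+o(1))\frac{(\rho G(x))^s}{s!},\qquad s=0,\dots,d-1 .
\]
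One more step, with $j=k+1$, gives
\begin{equation}\label{eq:top}
 q_{k+1}(x)\le\rho\,\PP(W>x/2)+(1+o(1))\frac{(\rho G(x))^d}{d!}=O(G(x)^d).
\end{equation}

\emph{The lowest $k$ ranks.} For $j=k$, the integral in~\eqref{eq:bal} is
$O(G(x)^{d+1})$ by~\eqref{eq:top}. Since $p_r$ is nonincreasing and $q_r$ is
nondecreasing in $r$, Chebyshev's sum inequality gives
\[
 Q_k(x)\le\frac{\rho(1-p)}{k}\,Q_k(x/2)+o(G(x)^d).
\]
Now $\limsup Q_k(x)/G(x)^d$ is finite by~\eqref{eq:top}, and $\rho(1-p)/k<1$. So
this upper limit is zero, and $\PP(W>x)=p\,q_{k+1}(x)+o(G(x)^d)$.
By~\eqref{eq:top}, the finite number $c=\limsup\PP(W>x)/G(x)^d$ satisfies
$c/p\le\rho c+\rho^d/d!$, as required.
\end{proof}

\section{Conclusion and suggestions for further research}
\label{sec:concl}

The waiting time bounds for c.o.s.\ redundancy-$d$ scheduling, and with them those
for the $GI/G/N$ queue, follow from one-step estimates and the tail of a random
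walk maximum. The lower bound~\eqref{eq:iii} has to be weakened by a constant
factor when $2\le d=N-k\le N-1$.

The proof of Proposition~\ref{prop} suggests that in this boundary case the
behavior changes at the load $k/(1-p)$, which is not an integer. It would be
interesting to find the exact asymptotics on both sides of this load. Another
question is whether the factors that shrink the argument of $G$ in ii) and iv) can
be removed. For tails of Weibull type they affect the order of magnitude of the
bounds.

\appendix

\section{Preliminary results}
\label{app:prelim}

\begin{definition}
Let $X\ge0$ have an everywhere positive tail $\bar F(x)=\PP(X>x)$, and let $X'$ be
an independent copy. Then $X$ is \emph{long-tailed} if $\bar F(x+1)\sim\bar F(x)$,
\emph{subexponential} if $\PP(X+X'>x)\sim2\bar F(x)$, and \emph{dominated varying}
if $\bar F(2x)\asymp\bar F(x)$. It is \emph{regularly varying with index $-\nu$} if
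$\bar F(cx)\sim c^{-\nu}\bar F(x)$ for all $c>0$. For $\nu=0$ the tail is called
\emph{slowly varying}.
\end{definition}

We use the following standard facts~\cite{BGT,FKZ}. A regularly varying variable is
long-tailed and dominated varying. These two properties together imply
subexponentiality, which in turn implies long-tailedness. A long-tailed variable
satisfies $\bar F(x+c)\sim\bar F(x)$ for all $c$, and
$e^{\beta x}\bar F(x)\to\infty$ for all $\beta>0$. If $B$ is regularly varying with
index $-\nu<-1$, then $\Bres$ is regularly varying with index $1-\nu$.

The next lemma is Veraverbeke's theorem~\cite{V}; see also~\cite{Z}
and~\cite[Theorems~5.1 and~5.2]{FKZ}.

\begin{lemma}\label{lem:ver}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with finite mean $-\mu<0$, and let
$M=\sup_{t\ge0}(\xi_1+\dots+\xi_t)$. Suppose that
$\int_x^\infty\PP(\xi_1>u)\,\mathrm du\sim c\,G(x)$ for some $c>0$. If $\Bres$ is
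long-tailed, then $\liminf\PP(M>x)/G(x)\ge c/\mu$. If $\Bres$ is subexponential,
then $\PP(M>x)\sim(c/\mu)\,G(x)$.
\end{lemma}

\section{Proof of the upper bounds in Theorem~\ref{thm}}
\label{app:upper}

Let $\Bres$ be subexponential, and put
\[
 m=\min\{d,N-k\},\qquad \ell=d-m+1,\qquad \gamma=a-\frac b{k+1}>0,\qquad
 y=\frac{\ell(1-\delta)x}{k+1}.
\]
Note that $1\le\ell\le k+1\le N-m+1$ and $b/\gamma=(k+1)\rho/(k+1-\rho)$. In
case ii) we have $m=d$ and $\ell=1$. In case iv) we have $m=N-k$ and
$\ell=k+1-N+d$. So both parts state that
\begin{equation}\label{eq:goal}
 \limsup_{x\to\infty}\frac{\PP(W>x)}{G(y)^m}\le\binom Nm\Big(\frac b\gamma\Big)^m .
\end{equation}

We first separate the large jobs from the others. Fix
$0<\epsilon<\gamma/(k+4)$, and choose $K$ with $\PP(B\le K)>0$ and
$\EE[B\,1\{B>K\}]<\epsilon$. For $n\ge0$, let $X_n$ have the law of $B$ given
$B\le K$. For each server $i$, let $Y_{n,i}$ have the law of $B\,1\{B>K\}$. Take all
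these variables independent of each other, of the $A_n$ and $\pi_n$, and of the
stationary initial state $V_0$. Define the job sizes recursively by
\[
 B_n=\begin{cases}Y_{n,i_n}&\text{if }Y_{n,i_n}>0,\\ X_n&\text{otherwise.}\end{cases}
\]
The choice of $i_n$ does not involve $X_n$ or $Y_n=(Y_{n,1},\dots,Y_{n,N})$. Hence
$B_n$ has the law of $B$ and is independent of $A_n$, $\pi_n$ and the past, and we
have constructed the original system. Clearly $B_n\le X_n+Y_{n,i_n}$, $X_n\le K$
and $\EE[X_n]\le b$.

Let $\mathcal F_n$ be generated by $V_0,\dots,V_n$ and by \emph{all} the variables
$Y_{t,i}$, including the future ones. Then $(X_n,A_n,\pi_n)$ is independent of
$\mathcal F_n$. For a vector $v$ and a set $H$ of servers, write
$v_H=\sum_{i\in H}v_i$.

The next lemma says that, apart from the large jobs, any $k+1$ servers lose work at
a rate of almost $\gamma$ per arrival. The constant $L$ makes the potential nearly
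flat at an empty server, so that idle time needs no separate analysis.

\begin{lemma}\label{lem:drift}
There are constants $\theta,L,C>0$ such that, for every set $I$ of $k+1$ servers,
the function $Z_I(v)=\prod_{i\in I}(L+e^{\theta v_i})$ satisfies
\[
 \EE[Z_I(V_{n+1})\mid\mathcal F_n]\le
 e^{\theta(Y_{n,I}-\gamma+2\epsilon)}\big(Z_I(V_n)+C\big).
\]
\end{lemma}

\begin{proof}
Let $j_n=j_n(I)$, and for $H\subseteq I$ put $\xi_H=X_n1\{j_n\in H\}-|H|A_n$. If
$H\ne\emptyset$, then $\xi_H\le K$ and $\EE[\xi_H]\le-|H|\gamma\le-\gamma$. We can
therefore choose $\theta>0$ so small that
$\EE[e^{\theta\xi_H}]\le e^{-\theta(\gamma-\epsilon)}$ for all nonempty $H$. Then
choose $L$ so large that $(1+1/L)^{k+1}\le e^{\theta\epsilon}$.

For real $u$ and $z\ge0$, the function $f(u)=L+e^{\theta u}$ satisfies
$f(u^+)\le(1+1/L)f(u)$ and $f(u+z)\le e^{\theta z}f(u)$. Hence
\[
 Z_I(V_{n+1})\le e^{\theta(\epsilon+Y_{n,I})}\,Z_I(V_n+X_ne_{i_n}-A_n\mathbf 1).
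\]
Replacing $i_n$ by $j_n$ cannot decrease the right-hand side. This is clear if
$i_n\notin I$. If $i_n\in I$, it follows from~\eqref{eq:obs}, because
$f(u+z)/f(u)$ is nondecreasing in $u$. Expanding the product gives
\[
 Z_I(V_n+X_ne_{j_n}-A_n\mathbf 1)
 =\sum_{H\subseteq I}L^{k+1-|H|}\,e^{\theta V_{n,H}}\,e^{\theta\xi_H}.
\]
Given $\mathcal F_n$, this has expectation at most
$e^{-\theta(\gamma-\epsilon)}Z_I(V_n)+L^{k+1}$, where the last term comes from
$H=\emptyset$. The lemma follows with $C=L^{k+1}e^{\theta\gamma}$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:goal}]
Fix $n$, and let $U_i(t)=Y_{n-t,i}+\dots+Y_{n-1,i}$ for $0\le t\le n$. Put
$c=\gamma-(k+3)\epsilon$, so that $c>\epsilon$. For $r\in\{c,\epsilon\}$ define
\[
 M_i(r)=\max_{0\le t\le n}\big(U_i(t)-rt\big).
\]
These maxima are independent over $i$. Each is stochastically bounded by the
supremum $M(r)$ of a random walk with increments distributed as $Y_{0,1}-r$.

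Let $\mathcal E\in\mathcal F_0$ be the event that at most $m-1$ servers have
$M_i(c)>y$ and at most $m$ servers have $M_i(\epsilon)>y$. On $\mathcal E$ we choose
a set $J$ of at most $m-1$ servers as follows. Take all servers with $M_i(c)>y$;
these also have $M_i(\epsilon)>y$. Then add further servers with $M_i(\epsilon)>y$,
in order of index, until $|J|=m-1$ or none is left. Outside $J$, every server has
$M_i(c)\le y$, and all but at most one have $M_i(\epsilon)\le y$. So every set $I$
of $k+1$ servers outside $J$ satisfies
\[
 U_I(t)\le(k+1)y+(c+k\epsilon)t=(k+1)y+(\gamma-3\epsilon)t,\qquad 0\le t\le n .
\]
For such a set, iterating Lemma~\ref{lem:drift} gives
\begin{align*}
 \EE[Z_I(V_n)\mid\mathcal F_0]
 &\le e^{\theta(U_I(n)-(\gamma-2\epsilon)n)}Z_I(V_0)
   +C\sum_{t=1}^ne^{\theta(U_I(t)-(\gamma-2\epsilon)t)}\\
 &\le e^{\theta(k+1)y}\big(e^{-\theta\epsilon n}Z_I(V_0)+C'\big),
\end{align*}
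where $C'=C/(e^{\theta\epsilon}-1)$. Since $Z_I(v)\ge e^{\theta v_I}$ and
$\ell x-(k+1)y=\ell\delta x$, Markov's inequality yields
\begin{equation}\label{eq:markov}
 \PP(V_{n,I}>\ell x\mid\mathcal F_0)\le
 e^{-\theta\ell\delta x}\big(e^{-\theta\epsilon n}Z_I(V_0)+C'\big)
 \qquad\text{on }\mathcal E\cap\{I\cap J=\emptyset\}.
\end{equation}

Suppose that $\mathcal E$ occurs and $W_n>x$. Then $d$ workloads exceed $x$, and at
least $\ell$ of them belong to servers outside $J$. Since $\ell\le k+1\le N-|J|$,
some set $I$ of $k+1$ servers outside $J$ has $V_{n,I}>\ell x$. We sum
\eqref{eq:markov} over the at most $2^N$ sets $I$, and bound the probability of the
complement of $\mathcal E$ by a union bound. Then we let $n\to\infty$. The terms
with $Z_I(V_0)$ vanish by bounded convergence, as conditional probabilities are at
most $1$. Since $W_n$ is distributed as $W$, we arrive at
\begin{equation}\label{eq:final}
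 \PP(W>x)\le\binom Nm\PP(M(c)>y)^m+\binom N{m+1}\PP(M(\epsilon)>y)^{m+1}
 +2^NC'e^{-\theta\ell\delta x}.
\end{equation}

For $y\ge K$ we have
$\int_y^\infty\PP(Y_{0,1}-r>u)\,\mathrm du=b\,G(y+r)$, which is asymptotic to
$b\,G(y)$. As $\EE[Y_{0,1}]<\epsilon$, Lemma~\ref{lem:ver} gives
\[
 \PP(M(r)>y)\sim\frac{b}{r-\EE[Y_{0,1}]}\,G(y),\qquad r\in\{c,\epsilon\}.
\]
The second term in~\eqref{eq:final} is therefore $o(G(y)^m)$. So is the third,
because $\Bres$ is long-tailed. The left-hand side of~\eqref{eq:goal} is thus at
most $\binom Nm\big(b/(\gamma-(k+4)\epsilon)\big)^m$. Letting
$\epsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
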